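\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\nonM}{\mathrm{non}(\mathcal{M})}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Hereditarily WCG Banach spaces]{Hereditarily weakly compactly generated Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

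\begin{abstract}
We show that all subspaces of $C(K)$ are weakly compactly generated if and only if $K$ is Eberlein compact and each of its non-empty closed subsets has a non-empty relatively open subset of weight less than~$\bb$. This answers a question of Avil\'es and Kalenda, in ZFC for compacta of weight at most~$\aleph_\omega$, and for all compacta under a covering hypothesis whose failure requires large cardinals. Under the continuum hypothesis or Martin's axiom, we characterize all Banach spaces with this hereditary property.
\end{abstract}

\maketitle

\section{The heredity problem}

This paper is about the Banach spaces for which weak compact generation passes to every subspace. We relate this property to the fragmentation of the dual ball and to the existence of decompositions into small pieces. The question behind our work is due to Avil\'es and Kalenda \cite[Problem~11]{AK}, who asked for a characterization of the compact spaces $K$ such that $C(K)$ has the property.

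Recall that a Banach space is \emph{weakly compactly generated} (WCG) if some weakly compact set is linearly dense in it. It is \emph{hereditarily WCG} (HWCG) if all its closed subspaces are WCG. Rosenthal \cite{Ros74} solved the heredity problem of Lindenstrauss \cite{Lin} by finding a finite measure $\mu$ for which the WCG space $L_1(\mu)$ is not HWCG. Argyros and Mercourakis \cite{AM} gave further examples, one with an unconditional basis and one without copies of~$\ell_1$.

There are two main results in the positive direction. Fabian \cite{Fab} proved that WCG Asplund spaces are HWCG. This covers $C(K)$ for scattered Eberlein compacta~$K$, the case recorded in~\cite{AK}. The second result, due to Mercourakis \cite{Mer} under Martin's axiom and to Avil\'es \cite{Avi} in general, is that WCG spaces of density less than $\bb$ are HWCG. Here $\bb$ is the least cardinality of a subset of $\N^\N$ which is unbounded for eventual domination. There are counterexamples of density exactly~$\bb$, see~\cite{Avi}. The following notions combine the hypotheses of these two results.

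\begin{definition}\label{def:main}
Let $\kappa$ be a regular uncountable cardinal, $X$ a Banach space and $K$ a compact space.
\begin{enumerate}
\item[(i)] A set $U\subset X^*$ is $(\kappa,\eps)$-small if there is $D\subset X^*$ with $|D|<\kappa$ such that $|f(x)|\le\eps$ for all $f\in U$ and $x\in B_X\cap D_\perp$, where $D_\perp=\bigcap_{g\in D}\ker g$.
\item[(ii)] A set $S\subset X^*$ is $\kappa$-fragmented if, for every $\eps>0$, each non-empty subset of $S$ has a non-empty relatively $w^*$-open subset which is $(\kappa,\eps)$-small. The space $X$ is $\kappa$-Asplund if $B_{X^*}$ is $\kappa$-fragmented.
\item[(iii)] $K$ is $\kappa$-scattered if each non-empty subset of $K$ has a non-empty relatively open subset of weight less than~$\kappa$.
\end{enumerate}
\end{definition}

In (ii) and (iii) it is enough to consider relatively closed subsets. Asplund spaces are $\kappa$-Asplund, since sets of diameter at most $\eps$ are $(\kappa,\eps)$-small. So are spaces of density less than~$\kappa$, since then $D$ can be chosen with $D_\perp=\{0\}$. For WCG spaces we will prove in ZFC that
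$$
\bb\text{-Asplund}\ \Rightarrow\ \text{HWCG}\ \Rightarrow\ \cc^+\text{-Asplund}.
$$
Our main concern is the converse of the first implication. We write $\cf[\kappa]^\omega=\kappa$ if there are $\kappa$ countable subsets of $\kappa$ such that every countable subset of $\kappa$ lies in one of them, and we consider the hypothesis
\begin{equation}\tag{H}
\cf[\bb]^\omega=\bb.
\end{equation}
It holds if $\bb<\aleph_\omega$ and if $\bb=\cc$. By Jensen's covering theorem (see \cite{Jech}), it also holds whenever $0^\sharp$ does not exist.

One step, Proposition~\ref{pro:glue}, uses an argument from the work of Avil\'es, Guirao, Lajara, Rodr\'iguez and Tradacete \cite[Section~3]{AGLRT} on order continuous Banach lattices. They exhaust the lattice by disjoint order intervals taken from the solid hull of a weakly compact set. Each interval is weakly compact and sequences running through different intervals are weakly null, so the union is weakly compact. In our use of this argument, weakly compact generators of subspaces of density less than $\bb$ replace the intervals.

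Section~\ref{sec:shrinking} shows that a $\kappa$-Asplund subspace of a WCG space has a shrinking decomposition into subspaces of density less than $\kappa$ (Theorem~\ref{thm:decomposition}). It follows that $\bb$-Asplund WCG spaces are HWCG (Theorem~\ref{thm:positive}).

Section~\ref{sec:negative} contains a general construction of non-WCG subspaces. It yields that, if $\bb=\cc$, then \emph{a WCG space is HWCG if and only if it is $\bb$-Asplund}. Theorem~\ref{thm:Banach} gives this under a weaker assumption.

Section~\ref{sec:CK} deals with the question of Avil\'es and Kalenda. We prove that \emph{$C(K)$ is HWCG if and only if $K$ is Eberlein and $\bb$-scattered} (Theorem~\ref{thm:CK}). Sufficiency is proved in ZFC. Necessity is proved in ZFC when $K$ has weight at most $\aleph_\omega$, and under (H) in general; we do not know if (H) can be removed. Some consequences are gathered in Section~\ref{sec:misc}.

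Banach spaces are real, subspaces are closed, projections are bounded and linear, compact spaces are Hausdorff, and $\N=\{1,2,\dots\}$. The letter $\kappa$ always denotes a regular uncountable cardinal. We write $\nonM$ for the least cardinality of a non-meager subset of $\N^\N$. The cardinal $\bb$ is regular, $\omega_1\le\bb\le\nonM\le\cc$, and Martin's axiom implies $\bb=\cc$, see~\cite{Bla}.

An \emph{M-basis} of $X$ is a biorthogonal system $(e_\gamma,e_\gamma^*)_{\gamma\in\Gamma}$ such that the $e_\gamma$ are linearly dense and the $e^*_\gamma$ separate points. For $A\subset\Gamma$ and $f\in X^*$ we put
$$
X_A=\overline{\spn}\{e_\gamma:\gamma\in A\},\qquad \supp(f)=\{\gamma\in\Gamma:f(e_\gamma)\ne0\}.
$$
The space is \emph{weakly Lindel\"of determined} (WLD) if it has an M-basis for which all functionals have countable support. We rely on the following known facts.
\begin{enumerate}
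\item[(F1)] Subspaces of WCG spaces are WLD. In a WLD space, functionals have countable support with respect to every M-basis \cite[Chapter~5]{HMVZ}.
\item[(F2)] If a subspace of a WCG space has density less than $\bb$, then it is WCG \cite[Corollary~7]{Avi}.
\item[(F3)] $C(K)$ is WCG if and only if $K$ is Eberlein. In that case $K$ embeds in some $c_0(\Lambda)$ with the pointwise topology \cite{AL}.
\item[(F4)] If $W\subset Y$ is weakly compact, there are a reflexive space $R$ and an operator $T:R\to Y$ with $W\subset T(B_R)$ \cite{DFJP}.
\end{enumerate}

\section{Shrinking decompositions}\label{sec:shrinking}

A \emph{shrinking decomposition} of $X$ is a family $(Q_j)_{j\in J}$ of projections on $X$ such that $Q_iQ_j=0$ for $i\neq j$ and
$$
X=\overline{\spn}\bigcup_{j\in J}Q_jX,\qquad X^*=\overline{\spn}\bigcup_{j\in J}Q_j^*X^*,
$$
both closures being taken in norm. The spaces $Q_jX$ are its \emph{blocks}. A sequence $(x_n)$ is \emph{disjoint} if $x_n\in\sum_{j\in F_n}Q_jX$ for some pairwise disjoint finite sets $F_n\subset J$. The next proof is the two-case argument of \cite[Lemma~3.2]{AGLRT}.

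\begin{proposition}\label{pro:glue}
Let $X$ have a shrinking decomposition. Then bounded disjoint sequences are weakly null. If all blocks are WCG, then so is~$X$.
\end{proposition}

\begin{proof}
A functional in $Q_j^*X^*$ vanishes on all terms of a disjoint sequence but at most one. Such functionals are linearly dense in $X^*$, which gives the first assertion.

For the second, take weakly compact sets $W_j\subset B_X$ with $\overline{\spn}(W_j)=Q_jX$ and let $W=\{0\}\cup\bigcup_jW_j$. A sequence in $W\setminus\{0\}$ has either a subsequence inside a single $W_j$ or a disjoint subsequence. In both cases some subsequence converges weakly to a point of~$W$. By the Eberlein--\v{S}mulian theorem $W$ is weakly compact, and it is linearly dense.
\end{proof}

\begin{theorem}\label{thm:decomposition}
Let $X$ be WLD. Let $S\subset B_{X^*}$ be a $w^*$-compact set such that every bounded sequence in $X$ which tends to zero pointwise on $S$ is weakly null (for instance, $S=B_{X^*}$). The following are equivalent:
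\begin{enumerate}
\item[(i)] $X$ is $\kappa$-Asplund;
\item[(ii)] $S$ is $\kappa$-fragmented;
\item[(iii)] $X$ has a shrinking decomposition whose blocks have density less than~$\kappa$.
\end{enumerate}
\end{theorem}

The model for this result is the existence of shrinking M-bases in WCG Asplund spaces \cite{Fab}. Two lemmas precede the proof. In both, $X$ is a WLD space with a fixed M-basis indexed by~$\Gamma$. The first is a standard form of the Amir--Lindenstrauss construction of projections (cf.\ \cite{AL,HMVZ}).

\begin{lemma}\label{lem:projections}
Let $W\subset X$ be non-empty, bounded, closed and absolutely convex. To each finite $a\subset\Gamma$ one can assign a countable set $\Phi(a)\subset\Gamma$ with the following property. If $A\subset\Delta\subset\Gamma$ and $\Phi(a)\cap\Delta\subset A$ for all finite $a\subset A$, then there is a projection $P$ of $X_\Delta$ onto $X_A$, with kernel $X_{\Delta\setminus A}$, such that $\|P\|\le1$ and $P(W\cap X_\Delta)\subset W$.
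\end{lemma}

\begin{proof}
Let $\|\cdot\|_0$ be the norm of $X$. For $m\in\N$ let $\|\cdot\|_m$ be the Minkowski functional of $W+\frac1mB_X$, which is an equivalent norm. For each $m\ge0$ and each rational linear combination $x$ of basis vectors, choose a functional $f_{x,m}$ with $|f_{x,m}|\le\|\cdot\|_m$ and $f_{x,m}(x)=\|x\|_m$. Let $\Phi(a)$ be the union of the sets $\supp(f_{x,m})$, where $m\ge0$ and $x$ is a rational combination of $\{e_\gamma:\gamma\in a\}$.

Let $A$ and $\Delta$ be as in the statement. If $x$ is a rational combination of $\{e_\gamma:\gamma\in A\}$ and $y\in X_{\Delta\setminus A}$, then $f_{x,m}(y)=0$, so
$$
\|x\|_m=f_{x,m}(x+y)\le\|x+y\|_m .
$$
By density, $x+y\mapsto x$ extends to a projection $P$ with the required range and kernel, which is contractive for all these norms. Finally, $W=\{x:\|x\|_m\le1\text{ for all }m\in\N\}$.
\end{proof}

When no set $W$ is specified, the lemma is applied with $W=\{0\}$.

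\begin{lemma}\label{lem:tails}
Let $S\subset B_{X^*}$ be $w^*$-compact and $\kappa$-fragmented. To each finite $a\subset\Gamma$ one can assign a set $\Psi(a)\subset\Gamma$ with $|\Psi(a)|<\kappa$ and the following property. For all $A\subset\Gamma$, $f\in S$ and $m\in\N$ there is a finite $a\subset A$ such that
$$
|f(x)|\le 1/m\quad\text{for all }x\in B_X\cap X_{A\setminus\Psi(a)}.
$$
\end{lemma}

\begin{proof}
Fix $m$. Put $S_m^0=S$, obtain $S_m^{\xi+1}$ from $S_m^\xi$ by removing all its relatively $w^*$-open $(\kappa,1/m)$-small subsets, and take intersections at limit ordinals. These sets are $w^*$-compact and eventually empty.

A \emph{box over} a finite set $a\subset\Gamma$ is a non-empty set of the form
$$
V=\{g\in S:\ p_\gamma\le g(e_\gamma)\le q_\gamma\text{ for all }\gamma\in a\},\qquad p_\gamma,q_\gamma\in\mathbb Q.
$$
By compactness there is a largest ordinal $\xi=\xi_m(V)$ with $V\cap S_m^\xi\ne\emptyset$. The compact set $V\cap S_m^\xi$ misses $S_m^{\xi+1}$, so it is covered by finitely many $(\kappa,1/m)$-small sets. Hence it is $(\kappa,1/m)$-small itself; let $D(V,m)\subset X^*$ witness this. Define $\Psi(a)$ as the union of the supports of the members of $D(V,m)$, over all $m$ and all boxes $V$ over~$a$. There are countably many such pairs $(V,m)$, so $|\Psi(a)|<\kappa$.

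Now let $A$, $f$ and $m$ be given. The family $\mathcal V$ of all boxes over finite subsets of $A$ which contain $f$ is closed under finite intersections. Choose $V\in\mathcal V$, say over~$a\subset A$, for which $\xi=\xi_m(V)$ is least. Every member of $\mathcal V$ meets $S_m^\xi$, so by compactness there is $g\in S_m^\xi\cap\bigcap\mathcal V$. Then $g=f$ on $X_A$ and $g\in V\cap S_m^\xi$. Any $x\in B_X\cap X_{A\setminus\Psi(a)}$ belongs to $D(V,m)_\perp$, and therefore $|f(x)|=|g(x)|\le1/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
(i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii). Take $\Phi$ and $\Psi$ from the lemmas. We show by induction on $\lambda=|\Delta|$ that $X_\Delta$ has a decomposition as in (iii) for every $\Delta\subset\Gamma$. If $\lambda<\kappa$, a single block suffices.

Let $\lambda\ge\kappa$ and write $\Delta=\{\gamma_\beta:\beta<\lambda\}$. Put $A_0=\emptyset$. For $0<\alpha\le\lambda$, let $A_\alpha$ be the smallest set containing $\{\gamma_\beta:\beta<\alpha\}$ such that
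$$
(\Phi(a)\cup\Psi(a))\cap\Delta\subset A_\alpha\quad\text{for all finite }a\subset A_\alpha .
$$
This chain is increasing and continuous at limit ordinals, and $A_\lambda=\Delta$. We have $|A_\alpha|<\kappa$ for $\alpha<\kappa$, by regularity, and $|A_\alpha|=|\alpha|$ for $\alpha\ge\kappa$. Thus $|A_\alpha|<\lambda$ for $\alpha<\lambda$. Put $P_0=0$ and, for $\alpha>0$, let $P_\alpha$ be the projection of $X_\Delta$ onto $X_{A_\alpha}$ given by Lemma~\ref{lem:projections}. We claim that
\begin{equation}\label{eq:shrink}
\inf_{\beta<\alpha}\|P_\alpha^*\varphi-P_\beta^*\varphi\|=0
\end{equation}
for every limit ordinal $\alpha\le\lambda$ and every $\varphi\in (X_\Delta)^*$.

Suppose that the infimum exceeds $2\eta>0$. For $\beta<\alpha$, the operator $P_\alpha-P_\beta$ has norm at most $2$ and range $X_{A_\alpha\setminus A_\beta}$. So $|\varphi(x)|>\eta$ for some $x\in B_X$ which is a finite combination of $\{e_\gamma:\gamma\in A_\alpha\setminus A_\beta\}$. Hence there are ordinals $0<\beta_1<\beta_2<\dots<\alpha$ and vectors
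$$
x_i\in B_X\cap X_{A_{\beta_{i+1}}\setminus A_{\beta_i}}\quad\text{with}\quad|\varphi(x_i)|>\eta .
$$
Given $f\in S$ and $m\in\N$, apply Lemma~\ref{lem:tails} to $A=\bigcup_iA_{\beta_i}$ and get a finite $a\subset A$. For large $i$ we have $a\subset A_{\beta_i}$, hence $\Psi(a)\cap\Delta\subset A_{\beta_i}$ and $|f(x_i)|\le1/m$. Thus $(x_i)$ tends to zero on $S$ and so is weakly null. This contradiction proves~\eqref{eq:shrink}.

Put $R_\alpha=P_{\alpha+1}-P_\alpha$. By \eqref{eq:shrink} and transfinite induction, each $P_\alpha^*\varphi$ lies in the closed span of $\{R_\beta^*\varphi:\beta<\alpha\}$. Taking $\alpha=\lambda$, we see that $(R_\alpha)_{\alpha<\lambda}$ is a shrinking decomposition of~$X_\Delta$. By the inductive hypothesis, its block $X_{A_{\alpha+1}\setminus A_\alpha}$ has a decomposition $(Q_{\alpha,j})_j$ as in~(iii). Then $(Q_{\alpha,j}R_\alpha)_{\alpha,j}$ is the required decomposition of~$X_\Delta$.

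(iii)$\Rightarrow$(i). Suppose that a non-empty set $U_0\subset B_{X^*}$ has no non-empty relatively $w^*$-open $(\kappa,\eps)$-small subset. For finite $F\subset J$, the projection $Q_F=\sum_{j\in F}Q_j$ has range of density less than $\kappa$. So there is $D\subset X^*$ with $|D|<\kappa$ and
$$
D_\perp=\ker Q_F=\overline{\spn}\bigcup_{j\notin F}Q_jX .
$$
We can therefore choose inductively a disjoint sequence $(x_n)$ in $B_X$ such that all the sets $U_n=\{f\in U_{n-1}:|f(x_n)|>\eps\}$ are non-empty. Pick $f_n\in U_n$ and let $f$ be a $w^*$-cluster point of $(f_n)$. Then $|f(x_n)|\ge\eps$ for all~$n$, contrary to Proposition~\ref{pro:glue}.
\end{proof}

\begin{theorem}\label{thm:positive}
Let $X$ be a subspace of a WCG space. If $X$ is $\bb$-Asplund, then $X$ is HWCG.
\end{theorem}

\begin{proof}
Let $Y$ be a subspace of $X$ and $r:X^*\to Y^*$ the restriction map. We first check that $Y$ is $\bb$-Asplund. Let $S\subset B_{Y^*}$ be non-empty and $w^*$-compact, and let $\eps>0$. By Zorn's lemma there is a minimal $w^*$-compact set $S'\subset B_{X^*}$ with $r(S')=S$. Take a non-empty relatively open set $U\subset S'$ which is $(\bb,\eps)$-small, with witness~$D$. By minimality, the relatively open set $S\setminus r(S'\setminus U)$ is non-empty. It lies in $r(U)$, so it is $(\bb,\eps)$-small, with witness $r(D)$.

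By (F1) and Theorem~\ref{thm:decomposition}, $Y$ has a shrinking decomposition with blocks of density less than~$\bb$. These are WCG by (F2), and Proposition~\ref{pro:glue} shows that $Y$ is WCG.
\end{proof}

\section{Subspaces which are not WCG}\label{sec:negative}

We now turn to the converse of Theorem~\ref{thm:positive}.

\begin{theorem}\label{thm:Banach}
Assume (H) and $\bb=\nonM$; both hold if $\bb=\cc$ or if $\nonM=\omega_1$. For a WCG space $X$ the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is HWCG;
\item[(ii)] every subspace of $X$ of density $\bb$ is WCG;
\item[(iii)] $X$ is $\bb$-Asplund;
\item[(iv)] $X$ has a shrinking decomposition whose blocks have density less than~$\bb$.
\end{enumerate}
\end{theorem}

The proof rests on a guessing lemma and on a construction. We state both in a form which will also serve for $C(K)$ spaces.

\begin{lemma}\label{lem:guess}
Suppose that $\cf[\kappa]^\omega=\kappa\ge\bb$ and let $\cU$ be a non-empty set with $|\cU|\le\kappa$. There are non-empty finite sets $\cF_{\delta,n}\subset\cU$, for $\delta<\kappa$ and $n\in\N$, such that for every sequence $(U_n)$ in $\cU$ the set
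$$
\{\delta<\kappa:\ U_n\in\cF_{\delta,n}\text{ for infinitely many }n\}
$$
is stationary. If $\kappa\ge\nonM$, the sets $\cF_{\delta,n}$ can be taken to be singletons.
\end{lemma}

\begin{proof}
Take a set $\mathcal N$ of at most $\kappa$ maps $\nu:\N\to\cU$ such that every countable subset of $\cU$ lies in the range of one of them. Take an unbounded set $\mathcal B\subset\N^\N$ with $|\mathcal B|\le\kappa$. By Solovay's theorem (see \cite{Jech}), $\kappa$ can be partitioned into stationary sets $E_{\nu,b}$ indexed by $\mathcal N\times\mathcal B$. For $\delta\in E_{\nu,b}$ put
$$
\cF_{\delta,n}=\{\nu(1),\dots,\nu(b(n))\}.
$$
Any sequence in $\cU$ has the form $U_n=\nu(k(n))$ with $\nu\in\mathcal N$ and $k\in\N^\N$. Some $b\in\mathcal B$ satisfies $b(n)\ge k(n)$ infinitely often, and then every $\delta\in E_{\nu,b}$ belongs to the set in the statement.

If $\kappa\ge\nonM$, take $\mathcal B$ non-meager and put $\cF_{\delta,n}=\{\nu(b(n))\}$ instead. The sequences which agree with $k$ infinitely often form a comeager set, so one of them is in~$\mathcal B$.
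\end{proof}

Let $\eps>0$. A non-empty finite family $\cF$ of subsets of $X^*$ will be called \emph{$(\kappa,\eps)$-large} if, for every $D\subset X^*$ with $|D|<\kappa$, there is $x\in B_X\cap D_\perp$ such that
\begin{equation}\label{eq:large}
\sup_{f\in U}|f(x)|>\eps\quad\text{for all }U\in\cF.
\end{equation}
Thus $\{U\}$ is $(\kappa,\eps)$-large exactly when $U$ is not $(\kappa,\eps)$-small. As in \cite[Section~2]{AM}, our subspace will be spanned by disjointly supported series with geometric coefficients.

\begin{proposition}\label{pro:construction}
Suppose that $\cf[\kappa]^\omega=\kappa$. Let $X$ be a WLD space with an M-basis indexed by $\Gamma$, let $S\subset B_{X^*}$ be non-empty and let $\eps>0$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\kappa\ge\nonM$, and $\{U\}$ is $(\kappa,\eps)$-large for every non-empty relatively $w^*$-open $U\subset S$;
\item[(b)] $\kappa\ge\bb$, and every non-empty finite family of non-empty relatively $w^*$-open subsets of $S$ is $(\kappa,\eps)$-large.
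\end{enumerate}
Then there are pairwise disjoint sets $I_\delta\subset\Gamma$ and non-zero vectors $y_\delta\in X_{I_\delta}$, $\delta<\kappa$, such that $Y=\overline{\spn}\{y_\delta:\delta<\kappa\}$ has density $\kappa$ and is not WCG.
\end{proposition}

\begin{proof}
Call \emph{admissible} the families which are assumed to be large: singletons in case~(a), finite families in case~(b).

\emph{Step 1: a supply of disjoint vectors.} For every admissible $\cF$ there are pairwise disjoint countable sets $I(\cF,\xi)\subset\Gamma$ and vectors
$$
x(\cF,\xi)\in B_X\cap X_{I(\cF,\xi)},\qquad \xi<\kappa,
$$
each satisfying \eqref{eq:large}. Indeed, suppose these have been chosen below~$\xi$. The sets chosen so far lie in a set $A\subset\Gamma$ with $|A|<\kappa$ which is closed under the map $\Phi$ of Lemma~\ref{lem:projections}. Let $P:X\to X_A$ be the associated projection. Take $x\in B_X$ satisfying \eqref{eq:large} with $e_\gamma^*(x)=0$ for all $\gamma\in A$. All coordinates of $Px$ vanish, so $x\in\ker P=X_{\Gamma\setminus A}$. Hence $x\in X_I$ for a countable $I\subset\Gamma\setminus A$, as needed.

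For $A\subset\Gamma$, let $\cU(A)$ consist of the non-empty sets
$$
\{f\in S:\ p_\gamma<f(e_\gamma)<q_\gamma\text{ for all }\gamma\in a\},
$$
where $a\subset A$ is finite and $p_\gamma,q_\gamma\in\mathbb Q$. Closing off in countably many steps, we find $\Delta\subset\Gamma$ with $|\Delta|\le\kappa$ which contains $I(\cF,\xi)$ for all admissible $\cF\subset\cU(\Delta)$ and all $\xi<\kappa$. Put $\cU=\cU(\Delta)$, so that $|\cU|\le\kappa$. As $S$ is bounded, $\cU$ is a base for the topology $\tau$ on $S$ of pointwise convergence on~$X_\Delta$. Let $\cF_{\delta,n}\subset\cU$ be admissible families given by Lemma~\ref{lem:guess}.

\emph{Step 2: the vectors $y_\delta$.} By recursion on $(\delta,n)\in\kappa\times\N$, ordered lexicographically, we choose a countable set $I_{\delta,n}\subset\Delta$, a vector $x_{\delta,n}\in B_X\cap X_{I_{\delta,n}}$ and, for each $U\in\cF_{\delta,n}$, two functionals $f_{\delta,n,U},g_{\delta,n,U}\in U$.

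At stage $(\delta,n)$ put $v=\sum_{k<n}2^{-k}x_{\delta,k}\in X_\Delta$. For each $U\in\cF_{\delta,n}$ pick any $g_{\delta,n,U}\in U$, and then a set $U'\in\cU$ contained in $U$ such that
\begin{equation}\label{eq:osc}
|f(v)-g_{\delta,n,U}(v)|\le\eps2^{-n-1}\quad\text{for all }f\in U'.
\end{equation}
The family $\cF'=\{U':U\in\cF_{\delta,n}\}$ is admissible. Consider the union of the sets $I_{\beta,k}$ from earlier stages and of the supports of all functionals chosen so far, including the $g_{\delta,n,U}$. It has cardinality less than~$\kappa$, so it misses $I(\cF',\xi)$ for some~$\xi$. Put $I_{\delta,n}=I(\cF',\xi)$ and $x_{\delta,n}=x(\cF',\xi)$, and choose $f_{\delta,n,U}\in U'$ with $|f_{\delta,n,U}(x_{\delta,n})|>\eps$. This completes the recursion.

Define
$$
I_\delta=\bigcup_nI_{\delta,n},\qquad y_\delta=\sum_n2^{-n}x_{\delta,n},\qquad h_{\delta,n,U}=f_{\delta,n,U}-g_{\delta,n,U}.
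$$
The functionals of stage $(\delta,n)$ vanish on the vectors of all later stages, and $g_{\delta,n,U}$ also vanishes on $x_{\delta,n}$. Together with \eqref{eq:osc}, this gives
\begin{equation}\label{eq:h}
|h_{\delta,n,U}(y_\delta)|\ge\eps2^{-n-1}\qquad\text{and}\qquad h_{\delta,n,U}(y_\beta)=0\quad\text{for }\beta>\delta .
\end{equation}
In particular $y_\delta\ne0$. Choose $\gamma\in I_\delta$ with $e_\gamma^*(y_\delta)\neq0$ and let $y_\delta^*$ be the restriction of $e_\gamma^*/e_\gamma^*(y_\delta)$ to~$Y$. The sets $I_\delta$ are pairwise disjoint, so $(y_\delta,y_\delta^*)_{\delta<\kappa}$ is biorthogonal and the restriction to $Y$ of any coordinate functional of $X$ is a multiple of some~$y_\delta^*$. Hence this system is an M-basis of~$Y$, and $Y$ has density~$\kappa$. By disjointness and the Hahn--Banach theorem, every element of $Y^*$ has countable support with respect to it.

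\emph{Step 3: $Y$ is not WCG.} Suppose that $W\subset Y$ is weakly compact and linearly dense. By Krein's theorem we may take $W$ absolutely convex. Let $T:R\to Y$ be as in~(F4). Since $Y\subset X_\Delta$, the map $f\mapsto f\circ T$ is continuous from $(S,\tau)$ to the reflexive space $R^*$ with its weak topology. Its range is bounded, hence dentable, and so has non-empty relatively weakly open subsets of arbitrarily small diameter. (This is Namioka's fragmentability argument, cf.~\cite{Nam}.) Therefore there are $U_n\in\cU$ such that
\begin{equation}\label{eq:frag}
|f(w)-g(w)|\le4^{-n}\quad\text{for all }f,g\in U_n\text{ and }w\in W.
\end{equation}

Apply Lemma~\ref{lem:projections} to $Y$, its M-basis $(y_\delta)$ and~$W$. The ordinals $\delta<\kappa$ which are closed under the resulting map $\Phi$ form a closed unbounded set. By Lemma~\ref{lem:guess}, one such $\delta$ satisfies $U_n\in\cF_{\delta,n}$ for infinitely many~$n$. Let $P$ be the associated projection of $Y$ onto $\overline{\spn}\{y_\beta:\beta<\delta\}$, so that $P(W)\subset W$. Choose $w\in W$ with $c=y_\delta^*(w)\ne0$ and put $z=w-Pw$. Then
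$$
z\in 2W,\qquad z\in\overline{\spn}\{y_\beta:\beta\ge\delta\},\qquad y_\delta^*(z)=c .
$$
Let $n$ be such that $U_n\in\cF_{\delta,n}$ and write $h=h_{\delta,n,U_n}$. By \eqref{eq:h}, the functionals $h$ and $h(y_\delta)y_\delta^*$ agree at $y_\beta$ for all $\beta\ge\delta$, so $h(z)=c\,h(y_\delta)$. Now \eqref{eq:h} and \eqref{eq:frag} yield
$$
|c|\,\eps\,2^{-n-1}\le|h(z)|\le2\cdot4^{-n}.
$$
This cannot hold for infinitely many~$n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Banach}]
(i)$\Rightarrow$(ii) is trivial. If (iii) fails, some $S$ and $\eps$ satisfy condition (a) of Proposition~\ref{pro:construction} with $\kappa=\bb$, so (ii) fails. Theorem~\ref{thm:decomposition} gives (iii)$\Leftrightarrow$(iv), and Theorem~\ref{thm:positive} gives (iii)$\Rightarrow$(i).
\end{proof}

The next structural result needs no set-theoretic assumption.

\begin{corollary}\label{cor:ZFC}
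Every HWCG space is $\cc^+$-Asplund and has a shrinking decomposition whose blocks have density at most~$\cc$.
\end{corollary}

\begin{proof}
The cardinal $\kappa=\cc^+$ satisfies $\kappa^{\aleph_0}=\kappa\ge\nonM$. Apply Proposition~\ref{pro:construction}(a) and Theorem~\ref{thm:decomposition}.
\end{proof}

\section{Spaces of continuous functions}\label{sec:CK}

In $C(K)$, a finite sum of disjoint functions of norm one has norm one. This makes case (b) of Proposition~\ref{pro:construction} available and removes the assumption $\bb=\nonM$.

\begin{theorem}\label{thm:CK}
Let $K$ be a compact space. If $K$ is Eberlein and $\bb$-scattered, then $C(K)$ is HWCG. The converse holds if $K$ has weight at most $\aleph_\omega$, and under (H) it holds for every~$K$.
\end{theorem}

The disjoint functions come from the following known property of Eberlein compacta. Its proof is a Baire category argument going back to Rosenthal \cite{Ros70}.

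\begin{lemma}\label{lem:cellular}
Let $U$ be an open subset of an Eberlein compact space~$L$. If $U$ has weight at least~$\kappa$, then it contains $\kappa$ pairwise disjoint non-empty open sets.
\end{lemma}

\begin{proof}
By (F3) we may assume $L\subset c_0(\Lambda)$. At least $\kappa$ coordinates do not vanish identically on~$U$, since otherwise $U$ would have weight less than $\kappa$. So there is $\eta>0$ such that $V_i=\{t\in U:|t(i)|>\eta\}$ is non-empty for at least $\kappa$ indices $i\in\Lambda$. Each point belongs to $V_i$ for only finitely many~$i$.

Call a non-empty open subset of $U$ \emph{thin} if it meets $V_i$ for only finitely many~$i$. Every non-empty open $O\subset U$ contains a thin set. Indeed, the points of $O$ lying in $V_i$ for at most $k$ indices form a relatively closed set. By Baire's theorem, for some $k$ this set contains a non-empty open set~$O'$. Choose $t\in O'$ lying in $V_i$ for the largest number of indices. The intersection of $O'$ with those $V_i$ meets none of the remaining ones, so it is thin.

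Hence a maximal disjoint family of thin sets has dense union in~$U$. Every non-empty $V_i$ meets one of its members, so it has at least $\kappa$ members.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CK}]
We identify the points of a compact space with their Dirac measures.

Let $K$ be Eberlein and $\bb$-scattered. If $U\subset K$ has weight less than $\bb$, it has a dense subset $D$ with $|D|<\bb$, and every function in $D_\perp$ vanishes on~$U$. Thus $K$ is a $\bb$-fragmented subset of $C(K)^*$. By dominated convergence, bounded pointwise null sequences in $C(K)$ are weakly null. Since $C(K)$ is WCG, Theorem~\ref{thm:decomposition} with $S=K$ shows that it is $\bb$-Asplund. By Theorem~\ref{thm:positive} it is HWCG.

Conversely, assume (H) and let $C(K)$ be HWCG. Then $K$ is Eberlein by~(F3). Suppose that there is a non-empty closed set $L\subset K$ all of whose non-empty relatively open subsets have weight at least~$\bb$. We check condition (b) of Proposition~\ref{pro:construction} for $X=C(L)$, $S=L$, $\kappa=\bb$ and $\eps=1/2$.

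Let $U_1,\dots,U_k$ be non-empty open subsets of $L$ and let $D$ be a set of fewer than $\bb$ Radon measures on~$L$. As $L$ has no isolated points, after shrinking we may assume that the $U_i$ are pairwise disjoint. By Lemma~\ref{lem:cellular}, each $U_i$ contains $\bb$ pairwise disjoint non-empty open sets. For each $\mu\in D$, only countably many of them have positive $|\mu|$-measure. So there is a non-empty open $O_i\subset U_i$ with $|\mu|(O_i)=0$ for all $\mu\in D$. Take $x_i\in C(L)$ of norm one vanishing outside~$O_i$. Then $x=x_1+\dots+x_k$ belongs to $B_X\cap D_\perp$ and $\sup_{t\in U_i}|x(t)|=1$ for each~$i$, as required.

Hence $C(L)$ has a non-WCG subspace~$Y$. The restriction operator $C(K)\to C(L)$ is onto, so the preimage of $Y$ is a subspace of $C(K)$ having $Y$ as a quotient. This subspace is not WCG, a contradiction.

Finally, let $K$ have weight at most $\aleph_\omega$. If its weight is less than $\bb$, then $K$ is trivially $\bb$-scattered and the converse follows from~(F3). Otherwise the regular cardinal $\bb$ is less than $\aleph_\omega$, so (H) holds.
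\end{proof}

\begin{example}
Let $K$ be the one-point compactification of a discrete set of cardinality~$\omega_1$. Then $K^\N$ is Eberlein and all its non-empty open subsets have weight~$\omega_1$. By Theorem~\ref{thm:CK}, $C(K^\N)$ is HWCG if and only if $\bb>\omega_1$. So the dependence on $\bb$ in the answer cannot be avoided.
\end{example}

\begin{remark}
Avil\'es and Krupski \cite{AKr} proved that a compact space embeds in a $\sigma$-product of metrizable compacta if and only if it is hereditarily metalindel\"of and, in our terminology, $\omega_1$-scattered. Such compacta are Eberlein, and Eberlein compacta are hereditarily metalindel\"of \cite{Yak}. Hence $C(K)$ is HWCG for every compact subset $K$ of such a $\sigma$-product, and if $\bb=\omega_1$ there are no other examples.
\end{remark}

\section{Miscellaneous consequences}\label{sec:misc}

Under the continuum hypothesis, the description of HWCG spaces needs no reference to weak compactness.

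\begin{corollary}
A Banach space having a shrinking decomposition with separable blocks is HWCG. If $\nonM=\omega_1$, every HWCG space has such a decomposition.
\end{corollary}

\begin{proof}
Such a space is WCG by Proposition~\ref{pro:glue}, so Theorems~\ref{thm:decomposition} and~\ref{thm:positive} apply. The second assertion is part of Theorem~\ref{thm:Banach}.
\end{proof}

The characterizations also yield stability properties.

\begin{corollary}
Assume (H).
\begin{enumerate}
\item[(i)] If $C(K)$ and $C(L)$ are HWCG, then so is $C(K\times L)$.
\item[(ii)] If $\bb=\nonM$, then arbitrary $c_0$-sums and $\ell_p$-sums $(1<p<\infty)$ of HWCG spaces are HWCG.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By Theorem~\ref{thm:CK}, $K$ and $L$ are Eberlein and $\bb$-scattered. Their product is Eberlein, so it suffices to see that it is $\bb$-scattered. Let $F\subset K\times L$ be non-empty. Its projection to $K$ has a non-empty relatively open subset $U$ of weight less than~$\bb$. The projection of $F\cap(U\times L)$ to $L$ has a subset $V$ of the same kind. Then $F\cap(U\times V)$ is non-empty, open in $F$ and of weight less than~$\bb$.

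(ii) Decompose each summand as in Theorem~\ref{thm:Banach}(iv). Together these decompositions form a shrinking decomposition of the sum, with WCG blocks of density less than~$\bb$. Apply Proposition~\ref{pro:glue} and Theorem~\ref{thm:Banach}.
\end{proof}

It is observed in \cite[Example~5.1]{AGLRT} that the non-WCG subspace in the unconditional example of \cite{AM} is a sublattice. This is an instance of a general fact.

\begin{corollary}\label{cor:lattice}
Assume (H) and $\bb=\nonM$. Let $X$ be a Banach lattice whose order is given by a $1$-unconditional basis. Then $X$ is HWCG if and only if all its closed sublattices are WCG.
\end{corollary}

\begin{proof}
Suppose that $X$ is WCG but not HWCG. By Theorem~\ref{thm:positive} it is not $\bb$-Asplund. Proposition~\ref{pro:construction}(a), applied to the unconditional basis, gives disjoint vectors $y_\delta$ whose closed span is not WCG. A change of signs maps this span isometrically onto the sublattice $\overline{\spn}\{|y_\delta|:\delta<\bb\}$.
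\end{proof}

Corollary~\ref{cor:lattice} does not extend to all order continuous lattices. In Rosenthal's space $L_1(\mu)$ every closed sublattice has a weak order unit, because $\mu$ is finite, and so is WCG by \cite[Theorem~3.1]{AGLRT}.

Two questions remain. \emph{Is the converse in Theorem~\ref{thm:CK} true for all compacta without (H)? Can the equality $\bb=\nonM$ be omitted from Theorem~\ref{thm:Banach}?} Both assumptions enter our proofs only through Lemma~\ref{lem:guess}.

\begin{thebibliography}{99}

\bibitem{AL} D.~Amir and J.~Lindenstrauss, \emph{The structure of weakly compact sets in Banach spaces}, Ann. of Math. (2) \textbf{88} (1968), 35--46.

\bibitem{AM} S.~A. Argyros and S.~Mercourakis, \emph{Examples concerning heredity problems of WCG Banach spaces}, Proc. Amer. Math. Soc. \textbf{133} (2005), 773--785.

\bibitem{Avi} A.~Avil\'es, \emph{Radon--Nikod\'ym compact spaces of low weight and Banach spaces}, Studia Math. \textbf{166} (2005), 71--82; arXiv:1012.5512.

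\bibitem{AGLRT} A.~Avil\'es, A.~J. Guirao, S.~Lajara, J.~Rodr\'iguez and P.~Tradacete, \emph{Weakly compactly generated Banach lattices}, arXiv:1512.08628.

\bibitem{AK} A.~Avil\'es and O.~F.~K. Kalenda, \emph{Compactness in Banach space theory -- selected problems}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. \textbf{104} (2010), 337--352; arXiv:1005.4303.

\bibitem{AKr} A.~Avil\'es and M.~Krupski, \emph{On the class of NY compact spaces of finitely supported elements and related classes}, preprint, 2024.

\bibitem{Bla} A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory, Springer, Dordrecht, 2010, 395--489.

\bibitem{DFJP} W.~J. Davis, T.~Figiel, W.~B. Johnson and A.~Pe\l czy\'nski, \emph{Factoring weakly compact operators}, J. Funct. Anal. \textbf{17} (1974), 311--327.

\bibitem{Fab} M.~Fabian, \emph{Each weakly countably determined Asplund space admits a Fr\'echet differentiable norm}, Bull. Austral. Math. Soc. \textbf{36} (1987), 367--374.

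\bibitem{HMVZ} P.~H\'ajek, V.~Montesinos, J.~Vanderwerff and V.~Zizler, \emph{Biorthogonal systems in Banach spaces}, Springer, New York, 2008.

\bibitem{Jech} T.~Jech, \emph{Set theory}, third edition, Springer, Berlin, 2003.

\bibitem{Lin} J.~Lindenstrauss, \emph{Weakly compact sets -- their topological properties and the Banach spaces they generate}, Ann. of Math. Studies \textbf{69} (1972), 235--273.

\bibitem{Mer} S.~Mercourakis, \emph{On weakly countably determined Banach spaces}, Trans. Amer. Math. Soc. \textbf{300} (1987), 307--327.

\bibitem{Nam} I.~Namioka, \emph{Radon--Nikod\'ym compact spaces and fragmentability}, Mathematika \textbf{34} (1987), 258--281.

\bibitem{Ros70} H.~P. Rosenthal, \emph{On injective Banach spaces and the spaces $L^\infty(\mu)$ for finite measures $\mu$}, Acta Math. \textbf{124} (1970), 205--248.

\bibitem{Ros74} H.~P. Rosenthal, \emph{The heredity problem for weakly compactly generated Banach spaces}, Compositio Math. \textbf{28} (1974), 83--111.

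\bibitem{Yak} N.~N. Yakovlev, \emph{On bicompacta in $\Sigma$-products and related spaces}, Comment. Math. Univ. Carolin. \textbf{21} (1980), 263--283.

\end{thebibliography}

\end{document}
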